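\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1. }\em}{\smallskip}
\newcommand{\TIME}{\mathsf{TIME}}
\newcommand{\SPACE}{\mathsf{SPACE}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Add}{\textsc{Add}}

\title{Simulating Time in Square-Root Space With a Checksum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Williams' theorem [STOC 2025] that multitape Turing machines running in time $t(n)\ge n$ can be simulated in $O(\sqrt{t\log t})$ space. The only outside fact we use is Bertrand's postulate.

Both halves of the original argument are replaced. Addressing tape cells relative to the heads turns the computation into one fixed three-term recurrence, so there are no block-respecting machines and no computation graphs to guess. We evaluate the recurrence without the polynomial interpolation of Cook and Mertz [STOC 2024]: we add up the answers for all possible values of the three terms, and a sum-of-squares checksum tells us when to subtract each wrong one.
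\end{abstract}

\section{Introduction}

How much memory does it take to learn the outcome of a computation that runs for $t$ steps? For half a century, the best answer for multitape Turing machines was the $O(t/\log t)$ bound of Hopcroft, Paul, and Valiant~\cite{HPV77}. In 2025, Williams lowered it to nearly $\sqrt t$. Write $\TIME[t(n)]$ and $\SPACE[s(n)]$ for the languages that deterministic multitape machines decide in $O(t(n))$ time and in $O(s(n))$ space, respectively.

\begin{theorem}[Williams~\cite{Wil25}]\label{thm:main}
Let $t(n)\ge n$ be an arbitrary function. Then $\TIME[t(n)]\subseteq\SPACE[\sqrt{t(n)\log t(n)}]$.
\end{theorem}

This paper gives a simpler proof, with the same bound and with no constructibility assumption on $t$.

Williams' proof has two halves. The first is a reduction to {\sc Tree Evaluation}. It makes the machine block-respecting, enumerates succinct encodings of all possible computation graphs, and unfolds each graph into a tree whose nodes detect wrongly guessed head movements. The second is the {\sc Tree Evaluation} algorithm of Cook and Mertz~\cite{CM24}, which extends the function at each node to low-degree polynomials over a finite field and recovers their values by interpolation.

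We use neither half as a black box. In place of the reduction we have a single recurrence, the same for every input (Lemma~\ref{lem:window}). In place of the polynomials we have an identity obtained by expanding a square (Lemma~\ref{lem:check}). The whole simulation is then one short recursive procedure, and the complete proof occupies Sections~\ref{sec:check} and~\ref{sec:mainmain}.

The same procedure reproves two related results. The first concerns tapes of higher dimension.

\begin{theorem}[Williams~\cite{Wil25}]\label{thm:dim}
Fix $d\ge1$. A language decided in time $t(n)\ge n$ by a machine with several $d$-dimensional tapes belongs to $\SPACE[(t(n)\log t(n))^{d/(d+1)}]$.
\end{theorem}

The second is the Cook--Mertz bound itself; the problem is defined in Section~\ref{sec:cons}.

\begin{corollary}[\cite{CM24,Gol24}]\label{cor:tree}
{\sc Tree Evaluation} with height $h$, $\ell$-bit values, and fan-in $2\le d\le\ell$ can be solved in $O(d\ell+h\log\ell)$ space.
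\end{corollary}

\subsection{Intuition}

Cut time into blocks of $b$ steps, and address each cell by its offset from the head. During one block, the machine touches only cells near offset $0$, and each offset changes by at most $b$. So a window of $2b$ cells at the end of a block is determined by three windows at its start: one to the left, one to the right, and the one around the head. This is a recursion of depth $t/b$ on $O(b)$-bit values. Evaluated naively, it stores $O(b)$ bits per level and saves nothing.

Following Cook and Mertz, we make all levels share a few registers. A recursive call does not return its value $v$. Instead it adds $v$, modulo a prime $p$, to whatever a register $X$ already holds. The caller must add some function value $f(v)$ to another register, although it never sees $v$ and has no room for a copy of $X$.

Our caller begins by adding $f(a)$ for \emph{every} candidate $a$. It now has to subtract each wrong term exactly once. Before making the recursive call, it notes the checksum $\sigma=\|X\|^2 \bmod p$. After the call, candidate $a$ amounts to the claim that the register used to hold $X-a$, so we look at the \emph{discrepancy} $\|X-a\|^2-\sigma$. For the true candidate this is $0$. Now repeat the call $p$ times, with a fresh checksum each time. If all candidates have the same Euclidean length, the discrepancy of a wrong candidate grows by $\|v-a\|^2$ per round. For $p$ large enough, it therefore equals $1$ modulo $p$ in exactly one round, and in that round we subtract $f(a)$. After $p$ rounds $X$ is back where it started, and the caller has had to remember only $O(\log p)$ bits.

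It remains to write $b$-bit values as vectors of equal length. The permutations of $(1,\dots,N)$ all have the same length, and there are $N!$ of them. So we can take $N\log N=O(b)$ and $p=O(N^3)$, and a register costs $O(b)$ bits. The total space is $O(b+(t/b)\log t)$, which gives the theorem when $b\approx\sqrt{t\log t}$.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the model and credits earlier work. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:dim}. Section~\ref{sec:cons} proves Corollary~\ref{cor:tree}, and Section~\ref{sec:disc} raises two questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the usual inner product and Euclidean length. Note that $\|y\|^2\bmod p$ depends only on the entries of the integer vector $y$ modulo $p$.

\paragraph{Turing Machines.} The simulated machine $M$ is deterministic, with a constant number of tapes that are infinite in both directions. (One-way tapes and read-only tapes are special cases.) Each head moves by at most one cell per step. The input $x$ starts under the first head and extends to the right, and all other cells are blank. Once $M$ halts, it idles forever in the same configuration. The simulator reads $x$ from a read-only tape and is charged for its work space only. Hidden constants may depend on $M$.

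\paragraph{Primes.} Bertrand's postulate states that for every integer $L\ge1$ there is a prime $p$ with $L<p\le 2L$. Trial division finds the least one in $O(\log L)$ space.

\subsection{More Related Work}

Cutting a computation into blocks and trying larger and larger time bounds both go back to~\cite{HPV77}. Balancing the block length against the depth of a shared-register recursion is the central idea of~\cite{Wil25}, and we keep it. We also keep the specification of the Cook--Mertz recursion~\cite{CM24}: add a value to one register and restore the others. That way of programming comes from Ben-Or and Cleve~\cite{BC92} and from catalytic computation~\cite{BCKLS14}.

The two closest simplifications that we know each treat one half of the proof. Goldreich~\cite{Gol24} recasts the Cook--Mertz procedure as univariate interpolation, still applied to low-degree extensions. Shalunov~\cite{Sha25} reduces circuit evaluation directly to {\sc Tree Evaluation}, which avoids head movements. He then invokes Cook and Mertz, and obtains the weaker bound $O(\sqrt t\log t)$ for Turing machines. Viewing the tapes as moving under stationary heads is a classical device~\cite{HS66,PF79}. Head-centered windows also drive Kouck\'y's recursive construction of circuits from machines, presented in~\cite[Appendix~B]{Sha25}.

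Using integer points on a sphere is Behrend's idea~\cite{Beh46}, and such points are known to give matching vector families over large moduli~\cite{DGY11,YGK12}. Our permutations form a family of this kind. Henzinger, Pyne, and Ragavan~\cite{HPR26} introduced matching vectors into {\sc Tree Evaluation}, and theirs is the closest precedent for singling out the true values by modular inner products. They work in a different regime, reducing the ordinary work space at the price of a much larger catalytic memory. Balasubramanian and Majumdar~\cite{BM26} use Behrend's construction to let a pushdown automaton hold two strings as a sum.

To our knowledge, the checksum procedure below is new, as is its combination with a fixed grid of windows. None of the bounds is new.

\section{A Simpler Simulation of Time}\label{sec:main}

\subsection{A Checksum Lemma}\label{sec:check}

In the following lemma, $u$ is the initial content of a register, $v$ is added to it in each of $p$ rounds, and $a$ is a guess for $v$.

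\begin{lemma}\label{lem:check}
Let $p$ be a prime, and let $u,v,a$ be integer vectors of the same dimension with $\|v\|=\|a\|$ and $\|v-a\|^2<p$. The congruence
\[
\|u+cv-a\|^2\equiv\|u+(c-1)v\|^2+1 \pmod p
\]
holds for no $c\in\{1,\dots,p\}$ if $a=v$, and for exactly one such $c$ if $a\ne v$.
\end{lemma}

\begin{proof}
Put $e=v-a$. Expanding $\|v-e\|^2=\|v\|^2$ gives $2\langle v,e\rangle=\|e\|^2$. Hence
\[
\|u+cv-a\|^2-\|u+(c-1)v\|^2
=2\langle u+(c-1)v,\,e\rangle+\|e\|^2
=2\langle u,e\rangle+c\,\|e\|^2 .
\]
If $e=0$, this is always $0$. Otherwise $0<\|e\|^2<p$, so it takes each residue modulo $p$ exactly once as $c$ runs from $1$ to $p$.
\end{proof}

\subsection{The Main Result}\label{sec:mainmain}

Fix $M$ and an input $x$ of length $n$. Let $m\ge2$ be a power of two, and put $b=m\log m$. We will compute the state of $M$ after $mb$ steps in $O(b)$ space, and choose $m$ at the end.

\paragraph{The Windows.} The \emph{offset} of a cell is its position minus the current position of the head on its tape. A \emph{window} consists of a state of $M$ and a string of $2b$ symbols for each tape. For integers $i\ge0$ and $j$, let $W(i,j)$ be the window that records, after $ib$ steps of $M$ on $x$, the state and the symbols at offsets in $[(j-1)b,\,(j+1)b)$.

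\begin{lemma}\label{lem:window}
For each integer $j$ there is a map $F_j$ from triples of windows to windows such that, for all $i\ge0$,
\[
W(i+1,j)=F_j\big(W(i,j-1),\,W(i,0),\,W(i,j+1)\big).
\]
Given $j$ and a triple, $F_j$ can be evaluated in $O(b+\log(|j|+1))$ space.
\end{lemma}

\begin{proof}
Measure all offsets at time $ib$. The next $b$ steps read and write only at offsets in $(-b,b)$, so we can run them on $W(i,0)$. This yields the new state, the new symbols at offsets in $[-b,b)$, and the displacement $\delta\in[-b,b]$ of each head. On a tape with displacement $\delta$, the cells recorded in $W(i+1,j)$ are those at offsets in
\[
[(j-1)b+\delta,\,(j+1)b+\delta)\ \subseteq\ [(j-2)b,\,jb)\,\cup\,[jb,\,(j+2)b).
\]
If such a cell lies in $[-b,b)$, we have just computed its symbol. If not, its symbol is unchanged, and we copy it from $W(i,j-1)$ or $W(i,j+1)$, which cover the two intervals on the right. This recipe can be applied to any three windows, consistent or not, and it defines $F_j$. It stores only a constant number of windows and offsets.
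\end{proof}

\paragraph{The Codes.} Windows can be written as strings of $\gamma b$ bits, for an integer constant $\gamma$ depending on $M$. Let $N=(\gamma+1)m$. The product $N!$ has $\gamma m$ factors larger than $m$, so $N!\ge m^{\gamma m}=2^{\gamma b}$. Number the permutations of $(1,\dots,N)$ from $0$ in lexicographic order, and let $\pi(w)\in\Z^N$ be the permutation whose number, in binary, is the window $w$. The map $\pi$ is injective. We can compute it in $O(N\log N)=O(b)$ space by running through $\{1,\dots,N\}^N$ and counting permutations.

For a triple of windows $\vec w=(w_1,w_2,w_3)$, let $\pi(\vec w)\in\Z^{3N}$ be the concatenation of the three codes. These vectors all have the same Euclidean length, and the squared distance between any two is below $3N^3$. Fix a prime $p$ with $3N^3<p\le6N^3$. Then Lemma~\ref{lem:check} applies whenever $v$ and $a$ are codes of triples.

\paragraph{The Procedure.} There are four global registers, each holding a vector in $\Z_p^N$. All register arithmetic is modulo $p$. The argument $R$ below is the name of a register. We write $X_1,X_2,X_3$ for the other three registers (not copies of them), and $X$ for the concatenation of their current contents.

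\begin{framed}
\noindent $\Add(i,j,R)$:
\begin{enumerate}
\item If $i=0$, add $\pi(W(0,j))$ to $R$ and return.
\item For every triple of windows $\vec w$, add $\pi(F_j(\vec w))$ to $R$.
\item For $c=1,\dots,p$:
\begin{enumerate}
\item Set $\sigma=\|X\|^2\bmod p$.
\item Call $\Add(i-1,j-1,X_1)$, then $\Add(i-1,0,X_2)$, then $\Add(i-1,j+1,X_3)$.
\item For every triple $\vec w$ with $\|X-\pi(\vec w)\|^2\equiv\sigma+1\pmod p$, subtract $\pi(F_j(\vec w))$ from $R$.
\end{enumerate}
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:add}
Whatever the registers hold initially, the net effect of $\Add(i,j,R)$ is to add $\pi(W(i,j))$ to $R$ and to leave the other three registers unchanged.
\end{lemma}

\begin{proof}
We use induction on $i$; the case $i=0$ is Step 1. For $i>0$, let
\[
\vec w^{\,*}=\big(W(i-1,j-1),\,W(i-1,0),\,W(i-1,j+1)\big),\qquad v=\pi(\vec w^{\,*}),
\]
and let $u$ be the initial value of $X$. By induction, Step 3(b) adds $v$ to $X$ and has no net effect on $R$. No other step changes $X$. So in round $c$ we have $\sigma\equiv\|u+(c-1)v\|^2$, and Step 3(c) sees $X\equiv u+cv$. After round $p$, we have $X\equiv u$ again.

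The test in Step 3(c) is thus the congruence of Lemma~\ref{lem:check} with $a=\pi(\vec w)$. It never succeeds for $\vec w^{\,*}$, and it succeeds in exactly one round for every other triple. Hence the only term of Step 2 that survives in $R$ is $\pi(F_j(\vec w^{\,*}))$, which equals $\pi(W(i,j))$ by Lemma~\ref{lem:window}.
\end{proof}

Now set all registers to zero and call $\Add(m,0,R)$ on any register $R$. Since $p>N$, the register ends up holding exactly $\pi(W(m,0))$. We recover $W(m,0)$ by trying all windows, and read off the state of $M$ after $mb$ steps.

\paragraph{Space Complexity.} Memory is used in three ways.
\begin{itemize}
\item \emph{Registers.} These take $O(N\log p)=O(b)$ bits.
\item \emph{The stack.} There are at most $m+1$ active calls, and each has $0\le i\le m$ and $|j|\le m$. A call stores $i$, $j$, $c$, $\sigma$, the name $R$, and its place in the program, which is $O(\log m)$ bits. The total is $O(m\log m)=O(b)$.
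\item \emph{Scratch space.} Steps 1, 2, 3(a), and 3(c) hold a constant number of windows, codes, and counters, which is $O(b)$ bits. (In Step 1, $W(0,j)$ consists of the start state, blanks, and symbols of $x$ that we locate with an $O(\log m)$-bit counter.) These steps make no recursive calls, so one scratch area serves all levels.
\end{itemize}
Altogether we use $O(b)=O(m\log m)$ space to simulate $mb=m^2\log m$ steps.

\paragraph{Finishing Up.} Suppose $M$ halts on $x$ after $T=O(t(n))$ steps. Run the above for $m=2,4,8,\dots$, reusing space, until the state obtained is a halting state, and answer as $M$ does. This terminates, and it does not require knowing $t$. The trial $m=2$ takes constant space. A trial with $m\ge4$ is run only if $(m/2)^2\log(m/2)<T$, and then $m^2\log m<8T$. In that case
\[
(m\log m)^2=(m^2\log m)\cdot\log m<8T\log(8T).
\]
So every trial uses $O(\sqrt{t(n)\log t(n)})$ space, and Theorem~\ref{thm:main} is proved. \qed

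\subsection{Extension to Higher Dimensional Tapes}

Only the shape of a window has to change.

\begin{reminder}{Theorem~\ref{thm:dim}}
Fix $d\ge1$. A language decided in time $t(n)\ge n$ by a machine with several $d$-dimensional tapes belongs to $\SPACE[(t(n)\log t(n))^{d/(d+1)}]$.
\end{reminder}

\begin{proof}
Put $b=\lfloor(m\log m)^{1/d}\rfloor$. For $j\in\Z^d$, let $W(i,j)$ record the state after $ib$ steps and the symbols at offsets in the cube $bj+[-b,b)^d$. Over $b$ steps, each displacement lies in $[-b,b]^d$, and the cube $bj+[-2b,2b)^d$ is tiled by the cubes with indices $j+e$ for $e\in\{-1,1\}^d$. So the proof of Lemma~\ref{lem:window} computes $W(i+1,j)$ from $W(i,0)$ and the $2^d$ windows $W(i,j+e)$.

A window still has at most $\gamma m\log m$ bits for a constant $\gamma$, so we define $N$ and $\pi$ as before. Let $D=2^d+1$. Run \Add\ with $D$-tuples in place of triples, with $D+1$ registers, and with a prime $DN^3<p\le2DN^3$. The correctness proof and the space accounting are unchanged, so we simulate $mb$ steps in $O(m\log m)$ space.

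If the machine halts after $T$ steps and a trial with $m\ge4$ is run, then the failure of the previous trial shows that $m\,(m\log m)^{1/d}=O(T)$. Multiplying by $\log m=O(\log T)$ gives $(m\log m)^{(d+1)/d}=O(T\log T)$.
\end{proof}

\section{Some Consequences}\label{sec:cons}

The lower bounds that Williams derives from Theorem~\ref{thm:main} now rest on the argument above. For example, the theorem and the space hierarchy theorem give $\SPACE[n]\not\subseteq\TIME[n^{2-\varepsilon}]$ for every $\varepsilon>0$~\cite{Wil25}.

The procedure also applies to {\sc Tree Evaluation}~\cite{CMWBS12}. The input to this problem is a complete $d$-ary tree of height $h$, with an $\ell$-bit value at each leaf and the table of a function $(\{0,1\}^\ell)^d\to\{0,1\}^\ell$ at each inner node. An inner node's value is its function applied to its children's values, and the goal is the value of the root.

\begin{reminder}{Corollary~\ref{cor:tree}}
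{\sc Tree Evaluation} with height $h$, $\ell$-bit values, and fan-in $2\le d\le\ell$ can be solved in $O(d\ell+h\log\ell)$ space.
\end{reminder}

\begin{proof}
Let $N$ be least with $N!\ge2^\ell$. Then $N\log N=O(\ell)$ and $d\le\ell\le N^2$. Encode values as permutations of $(1,\dots,N)$, and take a prime $dN^3<p\le2dN^3$, so that $\log p=O(\log N)$. Run \Add\ with $d+1$ registers, with tree nodes in place of the pairs $(i,j)$, and with a node's table in place of $F_j$. The proof of Lemma~\ref{lem:add} applies with $d$-tuples in place of triples.

The registers take $O(dN\log N)=O(d\ell)$ bits. Each call stores $c$, $\sigma$, a register name, and the index of the child it is visiting, in $O(\log\ell)$ bits; these indices together identify the current node. The scratch area holds a $d$-tuple, its code, and a pointer into the input, in $O(d\ell+h\log d)$ bits.
\end{proof}

\section{Discussion}\label{sec:disc}

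The square-root bound needs only two things: a block of steps acts locally, and a short checksum can expose each wrong guess exactly once. Each of these suggests a question.

\smallskip

{\bf Can a cheaper checksum give $O(\sqrt t)$ space?} The factor $\sqrt{\log t}$ comes from keeping $c$ and $\sigma$ at every level, and choosing better vectors cannot make $p$ small. Indeed, let $A\subseteq\Z^N$ consist of equal-length vectors whose pairwise squared distances are nonzero modulo $p$. For $a\in A$, the polynomial $1-(2\|a\|^2-2\langle a,z\rangle)^{p-1}$ over $\Z_p$ is $1$ at $z=a$ and $0$ on the rest of $A$. These polynomials are linearly independent and have degree below $p$, so $|A|\le(N+1)^{p-1}$. With $|A|\ge2^b$ and $N=O(b)$, this forces $p=\Omega(b/\log b)$. Removing the factor therefore needs a different test, or a shallower recurrence.

\smallskip

{\bf Is there an analogue of windows for random-access machines?} Williams asks whether such machines can be simulated in $O(t^{1-\varepsilon})$ space for some $\varepsilon>0$. The checksum works for arbitrary functions, so the only step of our proof that depends on tapes is Lemma~\ref{lem:window}. A random-access machine can touch $b$ unrelated regions of memory in $b$ steps, and we do not know a substitute for that lemma.

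\end{document}
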